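\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\CN}{\mathsf{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bM}{\overline{M}}
\newcommand{\bMM}{\overline{\mathcal{M}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}

\begin{document}
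\title{The coniveau filtration on genus two modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arapura proved the Tate conjecture for the universal genus two curve with classical level structure. For prime power level and $\ell\ge5$, we show that the entire coniveau filtration of this fourfold is the one predicted by the Hodge--Tate weights of its $\ell$-adic cohomology. The same holds for all Kuga varieties of such a level. It also holds for the moduli spaces of $n$-pointed genus two curves, for every $n$, when the level is $1$ or a power of a prime congruent to $1$ modulo $4$. For arbitrary level and $n$, we prove the Tate conjecture over CM fields. The main step is that generic Yoshida lifts of all weights are supported on products of modular curves.
\end{abstract}
\maketitle

For the fibre powers of a universal elliptic curve, Gordon \cite{gordon} proved the Hodge and Tate conjectures. He also determined the coniveau filtration, whose step $\CN^rH^k$ consists of the classes supported in codimension $r$. In genus two, Arapura \cite{arapura} proved the Tate conjecture for a smooth model of the universal curve over $\bM_2[N]$, $N\ge3$. This identifies the steps $\CN^rH^{2r}$ of that fourfold. Our aim is to identify the remaining steps, in odd as well as even degrees, and to allow any number of marked points. A class supported in codimension $r$ generates a Galois representation whose Hodge--Tate weights are at least $r$. The converse is an $\ell$-adic counterpart of Grothendieck's amended Hodge conjecture, and we call it the \emph{generalized Tate conjecture}. The case $k=2r$ implies the usual Tate conjecture.

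Let $N$ be a prime power and $\ell\ge5$. We prove the generalized Tate conjecture for Arapura's fourfolds, and for toroidal compactifications of all fibre powers of the universal abelian surface. When $N$ is a power of a prime congruent to $1$ modulo $4$, we prove it for smooth models of $\bM_{2,n}[N]$ for every $n$, and hence for $\bMM_{2,n}$ itself. The usual Tate conjecture follows for the product of any of these spaces with an arbitrary curve. With no condition on $N$ or $n$, we prove the usual Tate conjecture for smooth models of $\bM_{2,n}[N]$ over every CM field containing $\zeta_N$. When $n\le 2$ we prove it over every number field. The precise statements are in theorem \ref{thm:main}.

For level one and any genus, Payne \cite{payne} obtains generalized Hodge and Tate conjectures in a bounded range of degrees and codegrees. He uses Grothendieck's formulation, where divisibility of Frobenius eigenvalues takes the place of Hodge--Tate weights. Passing from our formulation to that one requires information about ordinary primes of the cusp forms involved, and we do not claim it.

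As in Petersen's work \cite{petersen}, the problem reduces to the cohomology of local systems $\V_{a,b}$ on the Siegel threefold and of local systems on products of modular curves. The Hodge types of these groups were used for a related purpose by Cheng \cite{cheng}. In degree two the necessary cycles come from the method of Bergeron, Millson and Moeglin \cite{bmm}. In degree three they have to account for Yoshida lifts. Lemma \cite{lemma} for $a=b=0$, and Sweeting \cite{sweeting} for $b=0$, showed that the generic lifts are detected by products of modular curves. We extend this to all $(a,b)$ by combining Sweeting's period formula with a nonvanishing result at the real place. At prime power level, a parity argument shows that no other lifts matter.

One would like the generalized Tate conjecture for all $N$ and $n$, and we do not reach this. The two families of classes that remain are described in remark \ref{rmk:left}. We prove nothing about noncongruence levels.

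Varieties are defined over number fields $F\subset\C$, and $\Gal_F$ is the absolute Galois group. Cohomology means geometric \'etale cohomology with coefficients in $\Ql$, which we identify with singular cohomology by fixing $\Ql\cong\C$. A \emph{constituent} of a Galois module is an irreducible subquotient.

\section{Coniveau and Hodge--Tate weights}

Let $M\ne0$ be a Hodge--Tate representation of $\Gal_F$. We take its Hodge--Tate weights for all embeddings $F\to\Ql$ together, normalized so that $\Ql(-1)$ has weight $1$. Write $h(M)$ for the smallest of them. Two facts will be used repeatedly.
\begin{enumerate}
\item[(H1)] If $M$ is irreducible, each constituent of its restriction to an open subgroup has the same set of Hodge--Tate weights as $M$. Indeed, for a normal subgroup these constituents are conjugate.
\item[(H2)] If $M$ is pure of weight $w$, its Hodge--Tate weights have mean $w/2$. Indeed, the determinant of its induction to $\Gal_\Q$ is a power of the cyclotomic character times a character of finite order. In particular $h(M)\le w/2$.
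\end{enumerate}
A smooth projective variety $X$ satisfies the \emph{generalized Tate conjecture in degree $k$} if, for all $r$, every subspace $M\subseteq H^k(X)$ which is stable under an open subgroup of $\Gal_F$ and has $h(M)\ge r$ is contained in $\CN^rH^k(X)$.

To argue stratum by stratum, in the manner of Jannsen \cite{jannsen}, we need a version for open varieties. Let $Z$ be smooth, with a smooth projective compactification $\overline Z$. Let $P^k(Z)$ and $\CN^rP^k(Z)$ be the images of $H^k(\overline Z)$ and $\CN^rH^k(\overline Z)$ in $H^k(Z)$. They do not depend on $\overline Z$, and $P^k(Z)=W_kH^k(Z)$ is the part of lowest weight \cite{deligne}. Pullback, cup product with cycle classes and proper pushforward respect $\CN^\bullet$ with the usual shifts. This follows from the projective case \cite{ak} by compactifying.

Call a constituent $M$ of $P=P^k(Z)$ \emph{exceptional} if it occurs in $P/\CN^{h(M)}P$. This forces $h(M)>0$. Any constituent $M$ of $P/\CN^rP$ with $h(M)\ge r$ is exceptional. Therefore a smooth projective $X$ satisfies the generalized Tate conjecture in degree $k$ if $H^k(X)$ has no exceptional constituents. Likewise, $H^{2r}(X)(r)^{\Gal_F}$ is spanned by algebraic cycles unless $\Ql(-r)$ is exceptional in $H^{2r}(X)$. By (H1), the exceptional constituents over a finite extension of $F$ are the constituents of the exceptional ones over $F$.

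We say that a smooth variety is \emph{derived from} $T$ if it is obtained from $T$ by finitely many steps of the following kinds: passing to a torsor under a split torus, to a dense open subset, or to a smooth variety which is the image of a finite surjective map.

\begin{lemma}\label{lemma:strata}
Let $Z$ be smooth.
\begin{enumerate}
\item[(a)] Suppose that $Z$ has a finite stratification by smooth subvarieties $Z_\alpha$ of codimension $c_\alpha$. Every exceptional constituent of $P^k(Z)$ is of the form $M(-c_\alpha)$, with $M$ exceptional in $P^{k-2c_\alpha}(Z_\alpha)$.
\item[(b)] If $Z$ is derived from $T$, every exceptional constituent of $P^k(Z)$ is exceptional in $P^k(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a closed stratum, the weight $k$ part of the Gysin sequence is
$$P^{k-2c_\alpha}(Z_\alpha)(-c_\alpha)\to P^k(Z)\to P^k(Z-Z_\alpha)\to0.$$
The first map sends $\CN^{r-c_\alpha}$ into $\CN^r$, and the second sends $\CN^r$ onto $\CN^r$. The sequence of quotients is therefore exact, and (a) follows by induction on the number of strata.

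For (b), each step gives a surjection on $P^k$ which respects $\CN^\bullet$. For an open subset this is restriction. A torsor under a split torus is open in a vector bundle, so there it is pullback. For a finite surjective map it is pushforward.
\end{proof}

Let $g:A\to B$ be an abelian scheme over a smooth variety. Then
$$H^k(A)=\bigoplus_{p+q=k}H^p(B,R^qg_*\Ql),$$
where multiplication by an integer $t$ acts on the $(p,q)$ summand by $t^q$. The projectors are polynomials in $[t]^*$, so they preserve $P^k$ and $\CN^\bullet$. A direct summand $\V\subseteq R^mg_*\Ql$ thus gives a subspace $P^p(B,\V)\subseteq P^{p+m}(A)$. We give it the induced filtration, and define its exceptional constituents as before.

\begin{lemma}\label{lemma:gysin}
Let $g:A\to B$ and $g':A'\to B'$ be as above, let $i:B'\to B$ be finite, and put $c=\dim B-\dim B'$. Assume that every monodromy invariant class on a fibre of $A'\times_BA\to B'$ extends to an algebraic class on the total space. Let $\V\subseteq R^mg_*\Ql$ and $\V'\subseteq R^{m-2e}g'_*\Ql$ be direct summands. Then any map of complex local systems $\V'\to i^*\V$, followed by the Gysin map, sends
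$$\CN^rP^p(B',\V')\quad\text{into}\quad\CN^{r+c+e}P^{p+2c}(B,\V).$$
\end{lemma}

\begin{proof}
Extend the map by zero to $R^{m-2e}g'_*\Ql\to i^*R^mg_*\Ql$. This is an invariant class, so it comes from a cycle on $A'\times_BA$. The cycle is a correspondence from $A'$ to $A$ which is proper over $A$. It raises degree by $2(c+e)$, and hence coniveau by $c+e$. Its composite with the projector onto $H^{p+2c}(B,R^mg_*\Ql)$ induces the map in question.
\end{proof}

In our applications $B'$ is a Siegel threefold, a Humbert surface, a product of two modular curves, or a modular curve. The family $A'\times_BA$ is isogenous to a product of copies of the universal abelian surface or elliptic curves. Its first cohomology is then a sum of standard representations of the factors of the monodromy group $Sp_4$, $SL_2\times SL_2$ or $SL_2$. By Weyl's invariant theory the invariants are generated in degree two, where they are divisor classes. So the hypothesis of the lemma always holds.

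For the same reason $P^p(B,\V)$ is cut out of $P^{p+m}(A)$ by correspondences. The latter space is the cokernel of a Gysin map of smooth projective varieties. By \cite{faltingsP}, the Hodge--Tate weights of $P^p(B,\V)$, and of its Hecke isotypic parts, are therefore given by their Hodge numbers.

\section{Consequences of Arthur's classification}

Fix $N\ge3$ and a number field $F$ containing $\zeta_N$. Let $\cA\to S=A_2[N]$ and $\cE\to Y=Y(N)$ be the universal principally polarized abelian surface and the universal elliptic curve with full level $N$ structure. The space $M_2[N]$ is open in $S$, and we write $\cC\to M_2[N]$ for its universal curve. The normalization $\bM_2[N]$ of $\bM_2$ in $M_2[N]$ is the Igusa compactification \cite{namikawa}, and it carries a stable curve \cite{deligneG}. Put
$$\bM_{2,n}[N]=\bMM_{2,n}\times_{\bMM_2}\bM_2[N],$$
where $\bMM_{2,n}$ is the moduli stack. This is a projective toroidal variety of dimension $n+3$. A \emph{good model} of it is a smooth projective toroidal resolution over $F$. The fourfolds of classical level in \cite{arapura} are constructed by toroidal blow ups, so they are good models with $n=1$. A \emph{Kuga variety} of level $N$ is a smooth projective toroidal compactification of a fibre power $\cA^n$, as in \cite[chap.~VI]{fc} and \cite{lan}.

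\begin{lemma}\label{lemma:models}
After a finite extension of $F$, each toroidal stratum of a good model or a Kuga variety is derived from one of the following:
\begin{enumerate}
\item a fibre power of $\cA$ or of $\cC$;
\item a product $\cE^j\times\cE^{j'}$ of fibre powers, lying over $Y\times Y$;
\item a fibre power of the universal elliptic curve over a modular curve;
\item a curve or a point.
\end{enumerate}
Case (2) occurs only for good models and in positive codimension, and it needs no extension of $F$.
\end{lemma}

\begin{proof}
A boundary stratum of a Kuga variety is a torus, or a torus torsor over an abelian scheme which is isogenous to a power of the universal elliptic curve over a modular curve \cite{fc,lan}. This gives (4) or (3).

The strata of $\bM_2[N]$ are as follows. The smooth curves form $M_2[N]$. The unions of two elliptic curves form copies of $Y\times Y$, which are indexed by the symplectic splittings of $(\mathbb Z/N)^4$ and defined over $\Q(\zeta_N)$. The irreducible curves with one node form open subsets of copies of $\cE$, a point $z\in E$ corresponding to $E$ with $0$ and $Nz$ identified. The unions of an elliptic curve and a nodal cubic form copies of $Y$. On all of these, the level structure trivializes the dual graph. The other strata are curves or points and parametrize curves with only rational components.

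Take a stratum of $\bM_{2,n}[N]$, and pass to the finite \'etale cover on which the dual graph is labelled. The result is fibred over one of the strata just listed, or over a finite cover of it in the last case. The fibres are products of spaces $M_{0,j}$ and of configuration spaces of the punctured components. So it is a union of open subsets of products of a split torus with a variety of type (1)--(4). On this cover the toroidal cone is constant, since the nodes are labelled. Hence the strata of a toroidal resolution pull back to unions of split torus torsors over it.
\end{proof}

For $a\ge b\ge0$, let $V=V_{a,b}$ be the representation of $Sp_4$ with highest weight $(a,b)$. Let $\V=\V_{a,b}$ be the corresponding summand of the direct image of degree $a+b$ of $\cA^{a+b}\to S$. We write $\Sym^m$ for the analogous local systems on $Y$.

\begin{cor}\label{cor:reduce}
Let $X$ be a good model or a Kuga variety, and let $M$ be exceptional in $H^k(X)$. Then one of the following holds.
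\begin{enumerate}
\item Over a finite extension of $F$, some constituent of $M$ is a Tate twist of an exceptional constituent of a group $P^p(S,\V_{a,b})$.
\item $X$ is a good model, and over $F$ itself $M$ is a Tate twist of an exceptional constituent of a group $P^p(Y\times Y,\Sym^m\boxtimes\Sym^{m'})$ with $p+m+m'\le k-2$.
\end{enumerate}
\end{cor}

\begin{proof}
By lemmas \ref{lemma:strata} and \ref{lemma:models}, we only need to examine the four types of varieties. The map $\cC\to\cA$, $x\mapsto 2x-K_C$, is surjective on the cohomology of the fibres. The direct images are semisimple and the Leray spectral sequences degenerate, so $P^k(\cA^j)\to P^k(\cC^j)$ is surjective. We may thus replace $\cC$ by $\cA$.

The direct images for $\cA^j$ are sums of local systems $\V_{a,b}(-s)$ with $s\ge0$. Lemma \ref{lemma:gysin}, with $i$ the identity, shows that $\CN^{r-s}P^p(S,\V_{a,b})$ maps into $\CN^r$. This gives the first alternative, and the same argument for type (2) gives the second.

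Types (3) and (4) contribute nothing. On a modular curve, $P^1(\Sym^m)$ has Hodge--Tate weights $0$ and $m+1$ by Eichler--Shimura, so all its constituents have $h=0$ by (H2). On any curve, the constituents of $P^0$ and $P^1$ have $h=0$, and $P^2=\CN^1P^2$.
\end{proof}

Let $G=GSp_4$, $K=U(2)$, and let $\g=\mathfrak k\oplus\p$ be the complexified Lie algebra of $Sp_4(\R)$. Write $P^p(\V)$ for the direct limit of the groups $P^p$ over all the Shimura varieties of $G$ over $\Q$. It is a module for $G(\A_f)\times\Gal_\Q$, pure of weight $w=a+b+p$. Pullbacks, traces and Hecke operators respect $\CN^\bullet$, and $P^p(S,\V)$ is a direct summand of the level $N$ part of $P^p(\V)$.

The lowest weight part $P^p(\V)$ is the image of the intersection cohomology of the Satake compactifications. By \cite{looijenga,ss,bc}, it is therefore a quotient of
\begin{equation}\label{eq:L2}
\bigoplus_\pi H^p(\g,K;\pi_\infty\otimes V)\otimes\pi_f,
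\end{equation}
where $\pi$ runs over the discrete spectrum with multiplicity. We use unitary normalizations, which only twists the Hecke action. The following results are known.
\begin{enumerate}
\item[(i)] If the Hodge type $(i,w-i)$ occurs in $P^p(\V)$, then $i$ is among the first $p+1$ of the numbers $0,\ b+1,\ a+2,\ a+b+3$ \cite[chap.~VI, thm~5.5]{fc}.
\item[(ii)] No $\pi_\infty$ contributes to \eqref{eq:L2} for $p=1$. Those contributing for $p=2$ are nontempered. For $p=3$ they are the holomorphic and the generic discrete series \cite{vz}. The holomorphic one gives only the Hodge types $(w,0)$ and $(0,w)$.
\item[(iii)] Each $\pi$ has multiplicity one and is of general, Yoshida, Soudry, Saito--Kurokawa, Howe--Piatetski-Shapiro or one dimensional type \cite{arthur,gt}. General type means that the transfer to $GL_4$ is cuspidal. For the first two types, a cohomological $\pi_\infty$ is tempered. The generic discrete series occurs only for these two types; see \cite{aj,weissauerG}.
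\item[(iv)] For $\pi$ of general type, every constituent of the $\pi_f$-part of $P^3(\V)$ occurs in a semisimple four dimensional representation $\rho$ of $\Gal_\Q$, whose Frobenius eigenvalues are given by the spin Satake parameters of $\pi$. It is de Rham and pure of weight $w$, with Hodge--Tate weights $0,b+1,a+2,w$. Moreover $\rho\cong\rho^\vee\otimes\mu$ for an odd character $\mu$ \cite{laumon,weissauerG}.
\item[(v)] The representations of Yoshida type are the lifts $\Pi_\Sigma(\sigma_1,\sigma_2)$. Here $\sigma_1\ne\sigma_2$ are cuspidal representations of $GL_2$ with the same central character, and $\Sigma$ is a set of even cardinality of places where both are discrete series. The local component at $v$ is generic exactly when $v\notin\Sigma$, and it is ramified at each finite $v\in\Sigma$ \cite{roberts,weissauerE}. Those occurring in \eqref{eq:L2} have $\sigma_1,\sigma_2$ of weights $a+b+4$ and $a-b+2$.
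\end{enumerate}
We call $\Pi_\emptyset(\sigma_1,\sigma_2)$ the \emph{generic Yoshida lift}.

\begin{prop}\label{prop:not3}
If $p\ne3$, then $P^p(S,\V)$ has no exceptional constituents.
\end{prop}

\begin{proof}
By hard Lefschetz for intersection cohomology, the $j$th power of the first Chern class of the Hodge bundle maps $P^{3-j}(\V)(-j)$ onto $P^{3+j}(\V)$. It raises coniveau by $j$, so we may assume $p\le2$. The case $p=0$ is clear, and $P^1=0$ by (ii).

Let $p=2$. By (i) and Hodge symmetry, the only possible types are $(w,0)$ and $(0,w)$ when $b=0$, and $(a+1,a+1)$ when $a=b$. By (H2), a constituent whose Hodge--Tate weights lie in $\{0,w\}$ has $h=0$. It remains to show that for $a=b$ the classes of type $(a+1,a+1)$ lie in $\CN^{a+1}$. For $a=0$ this is Weissauer's theorem that $H^{1,1}$ of the compactified threefold is spanned by divisors \cite[p.~101]{weissauer}.

Suppose that $a=b\ge1$. By lemma \ref{lemma:gysin}, it suffices to show that $P^2(\V)$ is spanned by Gysin images of flat sections of $\V$ over Humbert surfaces. The cuspidal case is treated in \cite{bmm}. Residual classes with constant coefficients are treated in \cite{blmm}, where it is noted that coefficients can be allowed. We give their argument in our situation.

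Let $\pi$ contribute to $P^2(\V)$. In the four dimensional representation of the dual group, its infinitesimal character is $\{\pm(a+\frac32),\pm\frac12\}$. The Soudry, Howe--Piatetski-Shapiro and one dimensional types have infinitesimal characters of the form $\{\pm x\pm\frac12\}$, which is impossible for $a\ge1$. By (ii) and (iii), $\pi$ is of Saito--Kurokawa type. Twisting by a character only multiplies its classes by a locally constant function. After such a twist, $\pi$ is a representation of $PGSp_4=SO(3,2)$, and it is the theta lift of a cuspidal representation $\sigma$ of the metaplectic cover of $SL_2$. This holds whether $\pi$ is cuspidal or residual \cite{ps,gan}.

Let $\mathcal F=\C[z_1,z_2,z_3]\otimes\C[z_4,z_5]$ be the Fock model at the real place. The only $K$-type common to $\pi_\infty$ and $\wedge^2\p\otimes V^\vee$ is that of the harmonic polynomials of degree $a+2$ in three variables, and it occurs once in the latter \cite{vz}. The Funke--Millson form $\varphi:\wedge^2\p\otimes V^\vee\to\mathcal F$ sends its highest weight vector to a nonzero multiple of $(z_1+iz_2)^{a+2}$ \cite{fm,bmm}. So $\varphi$ maps it onto the joint harmonics, which generate the corresponding isotypic part of $\mathcal F$ under $\mathfrak{sl}_2$ \cite{howe}. Moving the action of $\mathfrak{sl}_2$ over to $\sigma$, we find that the harmonic forms attached to $\pi$ are spanned by the integrals
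$$\int\theta(g,\varphi\otimes\varphi_f)\,\overline{\phi(g)}\,dg,\qquad\phi\in\sigma,$$
where $\varphi_f$ is a Schwartz function at the finite places. By the main theorem of \cite{fm}, the cohomology class of each closed form $\theta(g,\varphi\otimes\varphi_f)$ lies in the span of the Humbert surfaces with flat coefficients. The same is then true of the integrals.
\end{proof}

\begin{prop}\label{prop:three}
The number $w/2$ is not a Hodge--Tate weight of $P^3(\V)$, and each constituent has $h=0$ or $h=b+1$. Suppose that $N$ is a prime power, that $\ell\ge5$, and that $\pi_f$ has level $N$. If the $\pi_f$-part of $P^3(\V)$ has a constituent with $h=b+1$, then $\pi_f$ is the finite part of a generic Yoshida lift.
\end{prop}

\begin{proof}
The first sentence follows from (i) and (H2), because $b+1<w/2<a+2$. Let $M$ be a constituent of the $\pi_f$-part with $h(M)=b+1$. By (ii), there is a discrete $\pi=\pi_\infty\otimes\pi_f$ with $\pi_\infty$ in the generic discrete series. By (iii), it is of general or Yoshida type.

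We rule out general type by the method of Ramakrishnan \cite{ramakrishnan}. In that case $M$ is a constituent of the representation $\rho$ of (iv). The only nonempty subset of $\{b+1,a+2,w\}$ with mean $w/2$ is $\{b+1,a+2\}$. Hence $\rho=\rho_1\oplus\rho_2$, where $\rho_2=M$ has dimension two and $\rho_1$ has Hodge--Tate weights $0,w$. By (H2), $\rho_1$ is irreducible too.

Comparing Hodge--Tate weights gives $\rho_i\cong\rho_i^\vee\otimes\mu$. Either $\det\rho_i=\mu$, or $\rho_i$ has a nontrivial self twist and is induced from a quadratic field. That field is imaginary, since the Hodge--Tate weights of $\rho_i$ are distinct. In both cases $\rho_i$ is odd. For $\ell\ge5$, an irreducible odd geometric two dimensional representation of $\Gal_\Q$ with distinct Hodge--Tate weights is modular up to twist \cite{pan}. So the transfer of $\pi$ to $GL_4$ agrees almost everywhere with an isobaric sum of two representations of $GL_2$. By the theorem of Jacquet and Shalika, it cannot be cuspidal.

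Thus $\pi=\Pi_\Sigma(\sigma_1,\sigma_2)$. By (v), $\Sigma$ contains neither $\infty$ nor any prime not dividing $N$. It has at most one element and its cardinality is even, so it is empty.
\end{proof}

\begin{rmk}
We have taken the Hodge numbers from $S$, and do not use \cite[\S3]{arapura}. The Kodaira--Spencer map $S^2f_*\omega\to\Omega^1(\log D)$ considered there is multiplication of differentials. It has a kernel on a union of two elliptic curves, so it is not an isomorphism along that component of $D$. For classical levels this does not affect the main theorem of \cite{arapura}, since $P^p(M_2[N],\V)$ is a quotient of $P^p(S,\V)$. It is our reason for avoiding levels which ramify along this component.
\end{rmk}

\section{Key nonvanishing}

In this section the level and the prime $\ell$ are arbitrary. We construct the cycles that proposition \ref{prop:three} calls for.

\begin{thm}\label{thm:yoshida}
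Let $a\ge b\ge0$, and let $\pi$ be a generic Yoshida lift. Then the $\pi_f$-part of $P^3(\V_{a,b})$ lies in $\CN^{b+1}$.
\end{thm}

Two facts about the real place are needed. Let $G'=GL_2\times_{GL_1}GL_2\subset G$, and let $\g'=\mathfrak{sl}_2\oplus\mathfrak{sl}_2\subset\g$. Weights refer to the compact torus $U(1)\times U(1)$ of $K\cap G'(\R)$. We realize the representation $\tau_{(x,y)}$ of $K$ with highest weight $(x,y)$ on binary forms of degree $x-y$. Its weight vectors are the monomials, and the projection $\tau_\nu\otimes\tau_{\nu'}\to\tau_{\nu+\nu'}$ is multiplication of forms.

We have $\p=\p^+\oplus\p^-$, with $\p^+=\tau_{(2,0)}$ and $\p^-=\tau_{(0,-2)}$. Choose a basis $R_1,R_0,R_2$ of $\p^+$ of weights $(2,0),(1,1),(0,2)$, and a basis $L_1,L_0,L_2$ of $\p^-$ of the opposite weights. For $i=1,2$, the vectors $R_i,L_i$ lie in the $i$th factor of $\g'$.

The generic discrete series with cohomology in $V$ is a sum of two irreducible $(\g,K)$-modules. Let $\Pi^+$ be the one with lowest $K$-type $\tau=\tau_{(a+3,-b-1)}$. By \cite{vz}, its $K$-types have highest weights of the form
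\begin{equation}\label{eq:Ktypes}
(a+3,-b-1)+n_1(2,0)+n_2(1,1)+n_3(0,-2),\qquad n_i\ge0,
\end{equation}
and $H^3(\g,K;\Pi^+\otimes V^\vee)=\Hom_K(\wedge^3\p\otimes V,\Pi^+)$ has dimension one. Put $\kappa=a-b+2$. For $-b-1\le j\le a+3$, let $v_j\in\tau$ be a nonzero vector of weight $(\kappa-j,j)$.

\begin{lemma}\label{lemma:test}
Let $D$ be the discrete series of weight $\kappa$ of $GL_2(\R)$, viewed as a $\g'$-module through the first factor. If $\lambda:\Pi^+\to D$ is a nonzero $\g'$-linear map, then $\lambda(v_0)\ne0$.
\end{lemma}

\begin{proof}
By \eqref{eq:Ktypes}, the action $\p^-\otimes\tau\to\Pi^+$ factors through multiplication of binary forms. So two products $L_iv_j$ of the same weight are multiples of each other. Since $L_0v_j$ has the weight of $L_1v_{j-1}$ and of $L_2v_{j+1}$, and at least one of these is defined, we obtain
\begin{equation}\label{eq:rel1}
L_0v_j\in\g'\tau\ \text{ for all }j,\qquad L_1v_{-b-1}\in\C L_2v_{1-b}.
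\end{equation}
Again by \eqref{eq:Ktypes}, the action $\p^+\otimes\tau\to\Pi^+$ kills the summand with highest weight $(a+3,1-b)$. In two pairs of variables $s$ and $t$, this summand consists of the multiples of $(s_1t_2-s_2t_1)^2$. The coefficient of $s_1s_2t_1t_2$ in this square is nonzero, so
\begin{equation}\label{eq:rel2}
R_0v_j\in\C R_1v_{j+1}+\C R_2v_{j-1}\subseteq\g'\tau\qquad(-b-1<j<a+3).
\end{equation}

The map $\lambda$ kills every weight vector whose second weight is nonzero. Suppose that $\lambda(v_0)=0$, so that $\lambda(\tau)=0$. Let $\Pi_d$ be the span of the vectors obtained by applying at most $d$ elements of $\g$ to $\tau$, and take the least $d\ge1$ with $\lambda(\Pi_d)\ne0$. Then $\lambda|_{\Pi_d}$ factors through
$$\Pi_d/(\Pi_{d-1}+\g'\Pi_{d-1}).$$
Elements of $\p$ commute modulo lower terms, so this quotient is spanned by the vectors $R_0^iL_0^{d-i}v_j$. By \eqref{eq:rel1} and \eqref{eq:rel2}, it is in fact spanned by $R_0^dv_{-b-1}$ and $R_0^dv_{a+3}$. Their second weights are $d-b-1$ and $d+a+3$. Hence $d=b+1$, and $\lambda(\Pi_d)$ is the line spanned by $\lambda(u)$, where $u=R_0^dv_{-b-1}$ has weight $(a+b+4,0)$.

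The second relation in \eqref{eq:rel1} gives $L_1u\in\C L_2R_0^dv_{1-b}+\Pi_d$. As $L_2$ acts by zero on $D$, it follows that $L_1\lambda(u)\in\C\lambda(u)$. Since $L_1$ lowers the weight, $L_1\lambda(u)=0$. But the kernel of $L_1$ on $D$ has weight $\kappa$, and $\kappa<a+b+4$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lemma:cocycle}
The restriction of $V$ to $\g'$ contains a copy of $\Sym^{a-b}\boxtimes1$ whose highest weight vector $\xi$ has the following property. A generator of $\Hom_K(\wedge^3\p\otimes V,\Pi^+)$ sends $(R_1\wedge R_2\wedge L_2)\otimes\xi$ to a nonzero multiple of $v_0$.
\end{lemma}

\begin{proof}
Let $e\in V_{1,0}$ and $x\in V_{1,1}$ be nonzero vectors of weights $(1,0)$ and $(0,0)$. Under $\g'$, the vector $e$ is a highest weight vector of $\Sym^1\boxtimes1$, and $x$ is invariant. Under $K$, they lie in the summands $\tau_{(1,0)}$ and $\tau_{(1,-1)}$. Projecting onto these summands and multiplying gives a $K$-map
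$$V_{1,0}^{\otimes(a-b)}\otimes V_{1,1}^{\otimes b}\to\tau_{(a,-b)}$$
which does not kill $e^{\otimes(a-b)}\otimes x^{\otimes b}$. It factors through the $\g$-summand $V$, because no other summand contains the extremal weight $(a,-b)$. Let $\xi$ be the image of $e^{\otimes(a-b)}\otimes x^{\otimes b}$ in $V$. It is a highest weight vector of a copy of $\Sym^{a-b}\boxtimes1$, and it has nonzero image in $\tau_{(a,-b)}$.

Now project $\wedge^3\p$ onto $\wedge^2\p^+\otimes\p^-=\tau_{(3,1)}\otimes\tau_{(0,-2)}$, and multiply once more:
$$\wedge^3\p\otimes V\to\tau_{(3,1)}\otimes\tau_{(0,-2)}\otimes\tau_{(a,-b)}\to\tau.$$
The image of $(R_1\wedge R_2\wedge L_2)\otimes\xi$ is a product of three nonzero forms, and it has weight $(\kappa,0)$. So this map is a generator, and the image is a nonzero multiple of $v_0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:yoshida}]
Write $\pi=\Pi_\emptyset(\sigma_1,\sigma_2)$, with $\sigma_2$ of weight $\kappa$. Let $S'$ be a Shimura variety of $G'$ of sufficiently deep level. Its components are products of two modular curves. A form $\beta\in\sigma_2$ of weight $\pm\kappa$ defines a closed one form $\omega_\beta$ on $S'$, pulled back from the first factor, with values in $\Sym^{a-b}\boxtimes1$. We view it as having values in $\V$, by lemma \ref{lemma:cocycle}. Let $\cY\subseteq P^3(\V)$ be the $G(\A_f)$-module generated by the Gysin images of these classes. Lemma \ref{lemma:gysin}, with $c=1$ and $e=b$, shows that $\cY\subseteq\CN^{b+1}$. We claim that $\cY$ contains the $\pi_f$-part.

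Put $\cH=H^3(\g,K;\pi^\vee\otimes V^\vee)$. It consists of rapidly decreasing harmonic forms, which define classes with compact support \cite{borel}. The pairing of $\eta\in\cH$ with the Gysin image of $\omega_\beta$ is $\int_{S'}\eta\wedge\omega_\beta$. By (v), the $\pi_f$-part of $P^3(\V)$ is the image of the single summand of \eqref{eq:L2} indexed by $\pi$. The space $\cH$ pairs perfectly with this summand and trivially with the other isotypic parts. Since $P^3(\V)$ is a semisimple $G(\A_f)$-module, it suffices to show that the annihilator of $\cY$ in $\cH$ is zero.

By type of forms, $\cH=\cH^{2,1}\oplus\cH^{1,2}$, and both summands are isomorphic to the irreducible module $\pi_f^\vee$. The annihilator is a submodule, and it respects this decomposition because each $\omega_\beta$ has pure type. So we only need one nonzero integral for each summand. An element of $G'(\R)$ with similitude factor $-1$ that normalizes $K$ exchanges the two components of $\pi_\infty^\vee$. We may therefore consider only $\cH^{2,1}$, which corresponds to $\Pi^+$.

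Sweeting's period formula \cite{sweeting} holds for arbitrary weights. It states that
$$I(\gamma,\beta)=\int_{\A^\times G'(\Q)\backslash G'(\A)}\gamma(g_1,g_2)\,\beta(g_1)\,d(g_1,g_2),\qquad\gamma\in\pi^\vee,\ \beta\in\sigma_2,$$
is a nonzero constant times the product of the partial $L$-values $L(1,\sigma_1^\vee\times\sigma_2)$ and $L(1,\mathrm{Ad}\,\sigma_2)$ with finitely many local integrals, none of which vanishes identically. These $L$-values are nonzero, so $I\ne0$. By continuity and invariance under $G'(\R)$, the form $I$ is nonzero on $K$-finite vectors whose real component lies in $\Pi^+$.

Fixing suitable finite components $\gamma_f$ and $\beta_f$, we obtain a nonzero $\g'$-map $\Pi^+\to\sigma_{2,\infty}^\vee\cong D$. By lemma \ref{lemma:test}, $I(\gamma,\beta)\ne0$ when $\gamma=v_0\otimes\gamma_f$, and $\beta$ has weight $-\kappa$ and finite component $\beta_f$. The form $\omega_\beta$ then takes the value $\beta\otimes\xi$ on $L_1$, and it vanishes on $R_1,R_2,L_2$. Let $\eta\in\cH^{2,1}$ correspond to $\gamma_f$. By lemma \ref{lemma:cocycle}, the value of $\eta\wedge\omega_\beta$ on $R_1\wedge R_2\wedge L_2\wedge L_1$ is a nonzero multiple of the function $\gamma\beta$. Therefore $\int_{S'}\eta\wedge\omega_\beta$ is a nonzero multiple of $I(\gamma,\beta)$.
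\end{proof}

Together with proposition \ref{prop:three}, this shows that at prime power level all constituents of $P^3/\CN^{b+1}P^3$ have $h=0$, while those of $P^3$ have $h\le b+1$. With proposition \ref{prop:not3} we get:

\begin{cor}\label{cor:siegel}
If $N$ is a prime power and $\ell\ge5$, then none of the groups $P^p(S,\V_{a,b})$ has an exceptional constituent.
\end{cor}

\section{Tate and generalized Tate}

By the Tate conjecture for $X$ over $F$ in degree $2r$, we mean that algebraic cycles span $H^{2r}(X)(r)^{\Gal_F}$. Given $N\ge3$ and $n\ge0$, call a degree $k$ \emph{admissible} if $k\le4$, or $k\ge2n+2$, or all prime factors of $N$ are congruent to $1$ modulo $4$. Every degree is admissible when $n\le1$, and every even degree is admissible when $n\le2$.

\begin{thm}\label{thm:main}
Let $X$ be a good model of $\bM_{2,n}[N]$ over a number field $F$ containing $\zeta_N$.
\begin{enumerate}
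\item[(A)] Suppose that $N$ is a prime power and $\ell\ge5$. The generalized Tate conjecture holds for $X$ in all admissible degrees. It holds in all degrees for the Kuga varieties of level $N$, and for the stack $\bMM_{2,n}$.
\item[(B)] For any $N$ and $\ell$, the Tate conjecture holds for $X$ over $F$ in all admissible degrees. If $F$ is a CM field, it holds in all degrees.
\end{enumerate}
\end{thm}

The case $n=1$ of (B) is Arapura's theorem on the Tate conjecture. In view of corollary \ref{cor:reduce}, what is still missing is the analysis of $Y\times Y$. The use of twisted Hecke correspondences below follows Ribet \cite{ribet}, and the special role of CM forms is familiar from \cite{hlr}.

\begin{lemma}\label{lemma:product}
Let $M$ be an exceptional constituent of $P^p(Y\times Y,\Sym^m\boxtimes\Sym^{m'})$ over $F$. Then $p=2$, $m+m'>0$, and some prime factor of $N$ is not congruent to $1$ modulo $4$. If $F$ is a CM field, then $M$ is not a Tate twist of the trivial representation.
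\end{lemma}

\begin{proof}
Replace $Y$ by the modular curve of level $N$ over $\Q$, of which it is a geometric component. Then $P^1(Y,\Sym^m)=\bigoplus_fU_f\otimes\rho_f$. The $U_f$ are distinct simple Hecke modules. The $\rho_f$ are distinct irreducible two dimensional representations of $\Gal_\Q$, with Hodge--Tate weights $0,m+1$. As $Y$ is affine, the K\"unneth formula shows that $p=2$. The group $P^2$ is a sum of products $\rho_f\otimes\rho_g$, so it is semisimple.

We first show that a $\Gal_\Q$-stable line in $P^2$ contributes nothing exceptional. By (H2), we have $m=m'$, and the line is $\chi(-m-1)$ for a Dirichlet character $\chi$. After raising the level, we can multiply by a nowhere zero locally constant function on which $\Gal_\Q$ acts by $\chi^{-1}$. So we may assume $\chi=1$. By duality, a generator of the line is then a Galois equivariant endomorphism of $P^1(Y,\Sym^m)$. It lies in $\bigoplus\End(U_f)$, and so it is a combination of Hecke operators. These are Gysin images of flat sections over modular curves in $Y\times Y$. By lemma \ref{lemma:gysin}, the line lies in $\CN^{m+1}$.

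Next, we have
$$\dim\End_{\Gal_\Q}(\rho_f\otimes\rho_g)=1+\dim\Hom_{\Gal_\Q}(\ad^0\rho_f,\ad^0\rho_g).$$
If $f$ does not have CM, then $\ad^0\rho_f$ is irreducible. If it does, each constituent of $\ad^0\rho_f$ determines the CM field. Hence $\rho_f\otimes\rho_g$ is irreducible, with $h=0$, except in two cases. In the first, $f$ and $g$ are twists of each other without CM, and the product is the sum of a line and an irreducible representation with $h=0$. In the second, both have CM by the same imaginary quadratic field $E$. The product is then a sum $I_0\oplus I_1$ of representations induced from characters of $\Gal_E$, with Hodge--Tate weights $\{0,m+m'+2\}$ and $\{m+1,m'+1\}$. So $M$ is a constituent over $F$ of some $I_1$ which is irreducible and exceptional over $\Q$.

The field $E$ is unramified at the primes not dividing $N$, and its discriminant is negative. So $N$ has a prime factor not congruent to $1$ modulo $4$. If $m=m'=0$, then $I_1(1)$ has finite image. All its copies in $P^2$ are then spanned by divisors, by Faltings' theorem \cite{faltings}, so it is not exceptional. Hence $m+m'>0$.

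Finally, suppose that $F$ is a CM field and that $M(r)$ is trivial. The Galois closure $F'$ of $F$ is again a CM field. The $\Gal_{F'}$-invariants of $I_1(r)$ are nonzero and $\Gal_\Q$-stable, so $I_1(r)$ is an irreducible representation of $\Gal(F'/\Q)$. Complex conjugation is central in this group, so it acts by a scalar. On the other hand its trace is zero, because $I_1(r)$ is induced from $E$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Put $d=n+3$. Hard Lefschetz gives isomorphisms $H^{d-j}(X)(-j)\cong H^{d+j}(X)$ which raise coniveau by $j$. So the exceptional constituents in degrees $k\ge2d-4=2n+2$ are Tate twists of exceptional constituents in degrees at most $4$. We can therefore leave this range aside.

By lemma \ref{lemma:product}, alternative (2) of corollary \ref{cor:reduce} requires $k\ge5$ and a prime factor of $N$ not congruent to $1$ modulo $4$. It does not occur in the remaining admissible degrees, nor for Kuga varieties. Under the hypotheses of (A), alternative (1) is excluded by corollary \ref{cor:siegel}. Thus there are no exceptional constituents, which proves (A) for $X$ and for the Kuga varieties.

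For the stack, take a good model of level $5$, for which all degrees are admissible. Its map $q$ to $\bMM_{2,n}$ is proper, surjective and generically finite. If $M\subseteq H^k(\bMM_{2,n})$ has $h(M)\ge r$, then $q^*M$ is supported in codimension $r$, and so is $M=q_*q^*M$.

For (B), we must show that $\Ql(-r)$ is not exceptional in $H^{2r}(X)$. Alternative (1) is impossible for $p\ne3$ by proposition \ref{prop:not3}, and for $p=3$ by the first sentence of proposition \ref{prop:three}. Neither of these restricts $N$ or $\ell$. Alternative (2) has been excluded in admissible degrees. When $F$ is a CM field, the last assertion of lemma \ref{lemma:product} excludes it in every degree.
\end{proof}

Part (A) gives new cases of the usual Tate conjecture as well.

\begin{cor}
Let $\ell\ge5$, and let $X$ be any of the spaces to which (A) applies in all degrees, for instance a genus two modular fourfold of prime power level. Then the Tate conjecture holds for $X\times C$, for every smooth projective curve $C$ over a number field.
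\end{cor}

\begin{proof}
We may enlarge the ground field. The K\"unneth components involving $H^0(C)$ and $H^2(C)$ are covered by the Tate conjecture for $X$. The remaining Tate classes are Galois equivariant maps $u:H^1(C)(-r)\to H^{2r+1}(X)$. By (A), the image of $u$ lies in $\CN^rH^{2r+1}(X)$. This is the Gysin image of $H^1(Z)(-r)$ for a smooth projective $Z\to X$, possibly disconnected, of dimension $\dim X-r$ \cite{deligne}. By \cite{faltings}, $H^1(Z)$ is semisimple, so $u$ lifts to an equivariant map $H^1(C)\to H^1(Z)$. By \cite{faltings} again, this lift is a combination of divisor classes on $Z\times C$. Their images in $X\times C$ give $u$.
\end{proof}

\begin{rmk}\label{rmk:left}
For general $N$ and $n$, the proof leaves two possible sources of exceptional constituents. The first is the lifts $\Pi_\Sigma(\sigma_1,\sigma_2)$ with $\Sigma$ a nonempty set of finite primes, which require two primes in the level. The period $I$ vanishes for them \cite{sweeting}, so other cycles are needed. The second is the representations $I_1$ attached to two forms with CM by the same field, not both of weight two. We do not know how to construct the predicted cycles in either case.

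The hypothesis $\ell\ge5$ was used only to quote \cite{pan}. The corresponding modularity statements for $\ell=3$ and $\ell=2$ are the subject of the preprints \cite{zhang} and \cite{openai}.
\end{rmk}

\begin{thebibliography}{BLMM}

\bibitem[AJ]{aj} J. Adams, J. Johnson, \emph{Endoscopic groups and packets of non-tempered representations}, Compositio Math. 64 (1987).

\bibitem[A]{arapura} D. Arapura, \emph{Algebraic cycles on genus-2 modular fourfolds}, Algebra Number Theory 13 (2019).

\bibitem[AK]{ak} D. Arapura, S.-J. Kang, \emph{Functoriality of the coniveau filtration}, Canad. Math. Bull. 50 (2007).

\bibitem[Ar]{arthur} J. Arthur, \emph{Automorphic representations of $GSp(4)$}, in Contributions to automorphic forms, geometry, and number theory, Johns Hopkins (2004).

\bibitem[BLMM]{blmm} N. Bergeron, Z. Li, J. Millson, C. Moeglin, \emph{The Noether--Lefschetz conjecture and generalizations}, Invent. Math. 208 (2017).

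\bibitem[BMM]{bmm} N. Bergeron, J. Millson, C. Moeglin, \emph{Hodge type theorems for arithmetic manifolds associated to orthogonal groups}, IMRN (2017).

\bibitem[B]{borel} A. Borel, \emph{Stable real cohomology of arithmetic groups II}, in Manifolds and Lie groups, Birkh\"auser (1981).

\bibitem[BC]{bc} A. Borel, W. Casselman, \emph{$L^2$-cohomology of locally symmetric manifolds of finite volume}, Duke Math. J. 50 (1983).

\bibitem[C]{cheng} X. Cheng, \emph{Hodge classes in the cohomology of local systems}, arXiv:2311.00243.

\bibitem[D1]{deligne} P. Deligne, \emph{Th\'eorie de Hodge II, III}, Publ. Math. IHES 40 (1971), 44 (1974).

\bibitem[D2]{deligneG} P. Deligne, \emph{Le lemme de Gabber}, Ast\'erisque 127 (1985).

\bibitem[F1]{faltings} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. 73 (1983).

\bibitem[F2]{faltingsP} G. Faltings, \emph{$p$-adic Hodge theory}, J. Amer. Math. Soc. 1 (1988).

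\bibitem[FC]{fc} G. Faltings, C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer (1990).

\bibitem[FM]{fm} J. Funke, J. Millson, \emph{Cycles with local coefficients for orthogonal groups and vector-valued Siegel modular forms}, Amer. J. Math. 128 (2006).

\bibitem[Ga]{gan} W. T. Gan, \emph{The Saito--Kurokawa space of $PGSp_4$ and its transfer to inner forms}, in Eisenstein series and applications, Birkh\"auser (2008).

\bibitem[GT]{gt} T. Gee, O. Ta\"ibi, \emph{Arthur's multiplicity formula for $GSp_4$ and restriction to $Sp_4$}, J. \'Ec. polytech. Math. 6 (2019).

\bibitem[Go]{gordon} B. Gordon, \emph{Algebraic cycles and the Hodge structure of a Kuga fiber variety}, Trans. Amer. Math. Soc. 336 (1993).

\bibitem[HLR]{hlr} G. Harder, R. Langlands, M. Rapoport, \emph{Algebraische Zyklen auf Hilbert-Blumenthal-Fl\"achen}, J. Reine Angew. Math. 366 (1986).

\bibitem[H]{howe} R. Howe, \emph{Transcending classical invariant theory}, J. Amer. Math. Soc. 2 (1989).

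\bibitem[J]{jannsen} U. Jannsen, \emph{Mixed motives and algebraic K-theory}, Lecture Notes in Math. 1400 (1990).

\bibitem[Lan]{lan} K.-W. Lan, \emph{Toroidal compactifications of PEL-type Kuga families}, Algebra Number Theory 6 (2012).

\bibitem[Lau]{laumon} G. Laumon, \emph{Fonctions z\^etas des vari\'et\'es de Siegel de dimension trois}, Ast\'erisque 302 (2005).

\bibitem[Le]{lemma} F. Lemma, \emph{Algebraic cycles and residues of degree 8 $L$-functions of $GSp(4)\times GL(2)$}, IMRN (2020).

\bibitem[Lo]{looijenga} E. Looijenga, \emph{$L^2$-cohomology of locally symmetric varieties}, Compositio Math. 67 (1988).

\bibitem[N]{namikawa} Y. Namikawa, \emph{On the canonical holomorphic map from the moduli space of stable curves to the Igusa monoidal transform}, Nagoya Math. J. 52 (1973).

\bibitem[O]{openai} OpenAI, \emph{Fontaine--Mazur modularity at the prime 2}, preprint (2026), github.com/openai/math.

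\bibitem[Pan]{pan} L. Pan, \emph{The Fontaine--Mazur conjecture in the residually reducible case}, J. Amer. Math. Soc. 35 (2022).

\bibitem[Pay]{payne} S. Payne, \emph{On the Hodge and Tate conjectures for moduli spaces of curves}, arXiv:2605.20453.

\bibitem[Pe]{petersen} D. Petersen, \emph{Tautological rings of spaces of pointed genus two curves of compact type}, Compos. Math. 152 (2016).

\bibitem[PS]{ps} I. Piatetski-Shapiro, \emph{On the Saito--Kurokawa lifting}, Invent. Math. 71 (1983).

\bibitem[Ra]{ramakrishnan} D. Ramakrishnan, \emph{Decomposition and parity of Galois representations attached to $GL(4)$}, in Automorphic representations and $L$-functions, Tata Institute (2013).

\bibitem[Ri]{ribet} K. Ribet, \emph{Twists of modular forms and endomorphisms of abelian varieties}, Math. Ann. 253 (1980).

\bibitem[Ro]{roberts} B. Roberts, \emph{Global $L$-packets for $GSp(2)$ and theta lifts}, Doc. Math. 6 (2001).

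\bibitem[SS]{ss} L. Saper, M. Stern, \emph{$L_2$-cohomology of arithmetic varieties}, Ann. of Math. 132 (1990).

\bibitem[S]{sweeting} N. Sweeting, \emph{Tate classes and endoscopy for $GSp_4$ over totally real fields}, arXiv:2211.10838.

\bibitem[VZ]{vz} D. Vogan, G. Zuckerman, \emph{Unitary representations with non-zero cohomology}, Compositio Math. 53 (1984).

\bibitem[W1]{weissauer} R. Weissauer, \emph{Differentialformen zu Untergruppen der Siegelschen Modulgruppe zweiten Grades}, J. Reine Angew. Math. 391 (1988).

\bibitem[W2]{weissauerG} R. Weissauer, \emph{Four dimensional symplectic Galois representations}, Ast\'erisque 302 (2005).

\bibitem[W3]{weissauerE} R. Weissauer, \emph{Endoscopy for $GSp(4)$ and the cohomology of Siegel modular threefolds}, Lecture Notes in Math. 1968 (2009).

\bibitem[Z]{zhang} X. Zhang, \emph{On the Fontaine--Mazur conjecture for $p=3$}, preprint (2024).

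\end{thebibliography}
\end{document}
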